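\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\ISE}{\mathit{ISE}}
\newcommand{\MISE}{\mathit{MISE}}
\newcommand{\CV}{\mathit{CV}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A SHORT PROOF OF THE EXACT ORACLE INEQUALITY FOR THE
CROSS-VALIDATED MONOTONE KERNEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Dalelane (2005) states an exact oracle inequality for the density
estimator whose kernel is chosen by cross-validation among all
band-limited kernels with monotone Fourier transform. We give a short
proof, based on level sets and second moments, which also yields a
smaller remainder. It covers every bounded density when the oracle has
the same band limit as the estimator. For the unrestricted oracle, the
inequality as originally stated fails for some very rough densities.
We show that it becomes true once the square of the oracle risk is
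added, and that it holds unchanged for all bounded densities of Sobolev
smoothness at least 1/4.
\end{abstract}

\section{Introduction}

An oracle inequality compares a data-driven estimator with the best
member of a prescribed family, and it is called exact if the leading
constant tends to 1. In density estimation, results of this type go
back to the work of Hall (1983) and Stone (1984) on cross-validated
bandwidths. A more demanding benchmark is the {\it monotone oracle},
the best kernel among all those whose Fourier transform decreases on
$\mathbb R^+$. Rigollet (2006) approaches it by blockwise shrinkage, as
Cavalier, Tsybakov (2001) had done in the sequence model. Efromovich
(2008) studies related blockwise rules, and Lerasle, Magalh\~aes,
Reynaud-Bouret (2016) treat the selection from a finite collection of
kernels.

Dalelane (2005) dispenses with blocks and minimizes the
cross-validation criterion over all monotone transforms supported in
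$[-n,n]$. The proof of the resulting oracle inequality, the only one
known to us, expands the kernel in one wavelet basis and the bias in
a second basis that depends on the density. Each basis process is then
controlled outside an exceptional event, by Bernstein's inequality or
by an exponential inequality for degenerate U-statistics.

The purpose of this note is to show that one variance computation is
enough. We compare the selected kernel with the oracle kernel only,
and we do so level by level. At each height, the level sets of the two
Fourier transforms differ by an interval, and one end of this interval
is not random. So the only process to be controlled has a single real
parameter, and the dyadic argument of Rademacher (1922) and Menchoff
(1923) applies to it. The logarithms lost in that argument do no harm,
because convexity of the risk gains a power of $n$. No basis
expansions, exponential inequalities or exceptional events are needed.

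The original statement requires one correction. Its proof begins by
truncating the oracle to $[-n,n]$ and neglecting the cost. That cost
is indeed of smaller order than the oracle risk, but it need not be
smaller by a power of $n$. We bound it by the square of the oracle
risk, and we exhibit a bounded density for which this order is attained
and the stated inequality is false. We prove the stated inequality in
exactly those cases in which the truncation cost permits it.

The ingredients have their own history. The Fourier form of the risk
is that of Watson, Leadbetter (1963). Minimization of estimated risk
over monotone weights was studied in the sequence model by Beran,
D\"umbgen (1998). Localization at the oracle is central to the analysis
of ordered smoothers by Kneip (1994), and of their convex hull by
Bellec, Yang (2019). We use the projection inequality as Rigollet,
Tsybakov (2007) do for convex aggregation. Working with level sets is
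customary in isotonic estimation, see Groeneboom (1985). None of the
results of these papers is assumed below.

The results are stated in section 2. Section 3 derives the oracle
inequality from one maximal inequality, which is proved in section 4.
Section 5 records a formula for the selected kernel. The truncation
bound and the counterexample, both deterministic, are in appendix A.1
and A.2.

\section{Main results}

Let $X_1,\ldots,X_n$ be i.i.d.\ with a bounded density $f$. Put
$M:=\max(1,\|f\|_\infty)$, so that $\|f\|_2^2\le M$, and write
$\widehat g(\omega)=\int g(x)e^{i\omega x}dx$. For a kernel $K$ define
\begin{gather*}
\widetilde f_K(x):=\frac1n\sum_{j=1}^nK(X_j-x),\qquad
\ISE(K):=\|\widetilde f_K-f\|_2^2,\qquad \MISE(K):=E[\ISE(K)],\\
\CV(K):=\|\widetilde f_K\|_2^2-\frac2{n(n-1)}\sum_{j\ne l}K(X_j-X_l).
\end{gather*}
The class $\mathcal K$ consists of the kernels with $\|K\|_2^2\le n$
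whose transform $\widehat K$ is even, has values in $[0,1]$ and is
non-increasing on $\mathbb R^+$. As in Dalelane (2005), jumps of
$\widehat K$ are allowed. Transforms that agree almost everywhere are
identified, so the normalization $\widehat K(0)=1$ is no further
constraint. Let $\mathcal K_n$ be the subclass with
$\operatorname{supp}\widehat K\subseteq[-n,n]$. The selected kernel,
the monotone oracle and its band-limited version are
\[
K_0:=\arg\min_{\mathcal K_n}\CV,\qquad
K^*:=\arg\min_{\mathcal K}\MISE,\qquad
K_n^*:=\arg\min_{\mathcal K_n}\MISE .
\]
Their existence is checked in sections 3 and 5. We abbreviate
$R^*:=\MISE(K^*)$ and $R_n^*:=\MISE(K_n^*)$. The Theorem of Dalelane
(2005) asserts that, for every $\delta>0$,
\begin{equation}\label{D}
\bigl|E[\ISE(K_0)]-R^*\bigr|
=O(n^{-\delta})R^*+O(n^{\delta-1}\ln^{5/2}\!n).
\end{equation}
Throughout, $C$ denotes an absolute constant that may change from line
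to line.

\medskip\noindent
{\sl\textbf{Theorem}\quad Let $f$ be any bounded density, $n\ge15M$ and
$\rho:=Mn^{-1}\ln^4\!n$. Then
\begin{gather}
E\bigl|\ISE(K_0)-\ISE(K_n^*)\bigr|\ \le\
C\bigl(\rho^{2/3}(R_n^*)^{1/3}+\rho\bigr),\label{main}\\
0\ \le\ R_n^*-R^*\ \le\ 64M(R^*)^2.\label{gap}
\end{gather}}

\noindent
{\sl\textbf{Corollary}\quad Let $f$ be any bounded density and
$\delta>0$.
\begin{enumerate}
\item[(i)] Inequality \eqref{D} holds for the band-limited oracle, even
in the stronger form
\[
\bigl|E[\ISE(K_0)]-R_n^*\bigr|
=O(n^{-\delta})R_n^*+O(n^{\delta/2-1}\ln^4\!n).
\]
\item[(ii)] Inequality \eqref{D} holds for the unrestricted oracle if
$O\bigl((R^*)^2\bigr)$ is added to its right-hand side.
\item[(iii)] Inequality \eqref{D} holds as it stands if and only if
$R_n^*-R^*$ obeys the bound on its right-hand side. This is so, for all
$\delta>0$, whenever $R^*=O(n^{-1/3})$. In particular it is so if $f$
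belongs to a Sobolev class
\[
\mathcal S_\beta(L):=\Bigl\{f\ \Big|\ \frac1{2\pi}\int
|\omega|^{2\beta}|\widehat f(\omega)|^2d\omega\le L\Bigr\}
\qquad\mbox{with }\beta\ge1/4 .
\]
\end{enumerate}}

\noindent The additional term in (ii) cannot be removed.

\medskip\noindent
{\sl\textbf{Counterexample}\quad There are a bounded continuous density
and a constant $c>0$ such that, for infinitely many $n$,
\[
E[\ISE(K_0)]-R^*\ \ge\ \max\bigl\{\tfrac12(R^*)^2,\ c\ln^{-4}\!n\bigr\}.
\]
For this density, \eqref{D} is false for every $\delta\in(0,1)$.}

\medskip\noindent
\textbf{Remark 1}\quad The density enters the constants of the Theorem
only through $M$, which is bounded on $\mathcal S_\beta(L)$ when
$\beta>1/2$. On these classes \eqref{D} therefore holds uniformly. This
is the form in which Dalelane (2005) uses it to deduce sharp minimax
adaptivity, so that conclusion is not affected by the counterexample.

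\medskip\noindent
\textbf{Remark 2}\quad Since $R^*\to0$, the Theorem gives
$E[\ISE(K_0)]/R^*\to1$ for every bounded density with
$nR^*/\ln^4\!n\to\infty$, however rough it may be.

\section{Proofs}

We identify a kernel with the restriction $k$ of $\widehat K$ to
$\mathbb R^+$, where we use the measure $d\mu:=d\omega/\pi$. Let
$\varphi_n(\omega):=n^{-1}\sum_je^{i\omega X_j}$ and
\[
p:=|\widehat f|^2,\qquad v:=\frac{1-p}n,\qquad
q:=p+v=E|\varphi_n|^2,\qquad d\nu:=q\,d\mu .
\]
Note that $\max(p,1/n)\le q\le1$ and $\nu([0,n])\le M+1\le n$. All the
randomness is carried by the two centered processes
\[
\xi:=|\varphi_n|^2-q,\qquad
\zeta:=\operatorname{Re}\bigl(\overline{\varphi_n}\,\widehat f\,\bigr)-p .
\]
Indeed, Plancherel's formula gives
$\ISE(k)=\int|k\varphi_n-\widehat f|^2d\mu$, and for $k\in\mathcal K_n$
Fourier inversion gives
\begin{equation}\label{cvf}
\CV(k)=\int\Bigl(k^2|\varphi_n|^2
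-2k\,\frac{n|\varphi_n|^2-1}{n-1}\Bigr)d\mu .
\end{equation}
Hence
\begin{align}
\MISE(k)&=\int\bigl((1-k)^2p+k^2v\bigr)d\mu
=\int\Bigl(k-\frac pq\Bigr)^2d\nu+\mbox{const},\label{mise}\\
\ISE(k)&=\MISE(k)+\int\bigl(k^2\xi-2k\zeta\bigr)d\mu,\label{ise}\\
\CV(k)&=\MISE(k)-\|f\|_2^2
+\int\Bigl(k^2-\frac{2n}{n-1}\,k\Bigr)\xi\,d\mu.\label{cv}
\end{align}
By \eqref{mise}, the oracles $K^*$ and $K_n^*$ are the projections of
$p/q$ onto the closed convex sets $\mathcal K$ and $\mathcal K_n$ in
$L_2(\nu)$. In particular they exist.

For an interval $I\subseteq[0,n]$ put $Z(I):=\int_I(\xi+i\zeta)\,d\mu$.
For $s\in[0,n]$ put
\[
\Lambda(s):=\sup\Bigl\{\frac{|Z(I)|^2}{\nu(I)}\ \Big|\
I\subseteq[0,n]\mbox{ is an interval of positive length with endpoint }s
\Bigr\}.
\]
The only probabilistic input is the following bound, proved in
section 4.

\medskip\noindent
{\sl\textbf{Proposition A}\quad For every fixed $s\in[0,n]$,
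$\ E\Lambda(s)\le CMn^{-1}\ln^3\!n$.}

\medskip\noindent
\textbf{Proof} of the \textbf{Theorem}\quad Inequality \eqref{gap} is
shown in appendix A.1. To prove \eqref{main}, let $k_0$ and $k_1$ be the
transforms of $K_0$ and $K_n^*$. The projection inequality for convex
sets yields
\begin{equation}\label{proj}
\int(k_0-k_1)^2d\nu\ \le\ \MISE(k_0)-\MISE(k_1)\ =:\ \mathcal E .
\end{equation}

For $0<u<1$, the level set $\{k_j>u\}$ is an interval from $0$ to some
point $t_j(u)\le n$. Let $I_u$ be the interval between $t_0(u)$ and
$t_1(u)$, and set
\[
\Delta:=\int_0^1|Z(I_u)|\,du\ <\ \infty.
\]
If $G$ is a polynomial and $\eta$ is $\xi$ or $\zeta$, then by Fubini's
theorem
\[
\Bigl|\int\bigl(G(k_0)-G(k_1)\bigr)\eta\,d\mu\Bigr|
=\Bigl|\int_0^1G'(u)\int_{t_1(u)}^{t_0(u)}\eta\,d\mu\,du\Bigr|
\le\Delta\max_{[0,1]}|G'| .
\]
We apply this first to \eqref{cv}, using $\CV(k_0)\le\CV(k_1)$, and then
to \eqref{ise}. The result is
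\begin{equation}\label{basic}
\mathcal E\le4\Delta,\qquad
|\ISE(k_0)-\ISE(k_1)|\le\mathcal E+4\Delta\le8\Delta .
\end{equation}

It remains to bound $E\Delta$. Let $w(u):=u(1-u)+1/n$. Since
$|Z(I_u)|^2\le\Lambda(t_1(u))\,\nu(I_u)$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{cs}
\Delta^2\le Y\int_0^1w(u)\,\nu(I_u)\,du,\qquad
Y:=\int_0^1\frac{\Lambda(t_1(u))}{w(u)}\,du .
\end{equation}
The points $t_1(u)$ are not random and $\int_0^1du/w(u)\le4\ln n$. So
Proposition A implies $EY\le C\rho$.

For the other factor, put $B^2:=\int_0^nw(k_1)^2d\nu$. By \eqref{mise},
\[
B^2\le2\int k_1^2(1-k_1)^2(p+v)\,d\mu+\frac{2\nu([0,n])}{n^2}
\le2R_n^*+\frac2n .
\]
The function $w$ has Lipschitz constant 1. Using Fubini's theorem once
more, and then \eqref{proj} and \eqref{basic}, we obtain
\begin{align*}
\int_0^1w(u)\,\nu(I_u)\,du
&=\int_0^n\Bigl|\int_{k_1}^{k_0}w(u)\,du\Bigr|\,d\nu
\le\int_0^n\Bigl(w(k_1)|k_0-k_1|+\tfrac12(k_0-k_1)^2\Bigr)d\nu\\
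&\le B\sqrt{\mathcal E}+\tfrac12\mathcal E
\ \le\ 4\max\bigl(B\sqrt\Delta,\ \Delta\bigr).
\end{align*}
Inserted into \eqref{cs}, this shows that $\Delta\le(4BY)^{2/3}+4Y$. As
$B$ is not random, Jensen's inequality gives
\[
E\Delta\ \le\ C\bigl(\rho^{2/3}(R_n^*+1/n)^{1/3}+\rho\bigr).
\]
Since $1/n\le\rho$, inequality \eqref{main} now follows from
\eqref{basic}.\hfill$\square$

\medskip\noindent
\textbf{Proof} of the \textbf{Corollary}\quad We have
$E[\ISE(K_n^*)]=R_n^*$ and
\[
\rho^{2/3}(R_n^*)^{1/3}
=(n^{\delta/2}\rho)^{2/3}(n^{-\delta}R_n^*)^{1/3}
\le n^{\delta/2}\rho+n^{-\delta}R_n^* .
\]
So \eqref{main} implies (i). Next, $R^*\le\MISE(0)\le M$, whence
$R_n^*=O(R^*)$ by \eqref{gap}. Thus (i) can be written as
\[
E[\ISE(K_0)]-R^*=(R_n^*-R^*)+O(n^{-\delta})R^*
+O(n^{\delta/2-1}\ln^4\!n).
\]
This proves the equivalence in (iii) and, together with \eqref{gap},
part (ii). If $R^*=O(n^{-1/3})$, then
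\[
2(R^*)^2\le n^{-\delta}R^*+n^{\delta}(R^*)^3
=n^{-\delta}R^*+O(n^{\delta-1}),
\]
and \eqref{D} follows from (ii). Finally, let $f\in\mathcal S_\beta(L)$
and take for $k$ in \eqref{mise} the indicator of
$[0,n^{1/(2\beta+1)}]$. This gives
$R^*\le(L+1)n^{-2\beta/(2\beta+1)}$, which is $O(n^{-1/3})$ for
$\beta\ge1/4$.\hfill$\square$

\section{The empirical process}

We first consider a fixed interval. The calculation is the usual one
for the variance of a U-statistic, see Hoeffding (1948).

\medskip\noindent
\textbf{Lemma}\quad For every interval $I\subseteq[0,n]$,
$\ E|Z(I)|^2\le7M\nu(I)/n$.

\medskip\noindent
\textbf{Proof}\quad Let $D(x):=\int_I\cos(\omega x)\,d\mu(\omega)$ and
$g:=D*f$. By the boundedness of $f$ and Plancherel's formula,
\begin{align*}
E\,g(X_1)^2&\le M\|g\|_2^2=M\int_Ip\,d\mu\le M\nu(I),\\
E\,D(X_1-X_2)^2&\le M\|D\|_2^2=M\mu(I)\le Mn\,\nu(I).
\end{align*}
Up to non-random summands, the imaginary and real parts of the centered
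variable $Z(I)$ are
\[
\frac1n\sum_jg(X_j)\qquad\mbox{and}\qquad
\frac1{n^2}\sum_{j\ne l}D(X_j-X_l).
\]
Two terms of the double sum are independent if they share no index.
They have covariance $\Var g(X_1)$ if they share exactly one, which
happens for at most $4n^3$ ordered pairs of terms. At most $2n^2$ pairs
share both indices. Therefore
\[
E|Z(I)|^2\le\frac{1+4}n\,E\,g(X_1)^2+\frac2{n^2}\,E\,D(X_1-X_2)^2
\le\frac{7M\nu(I)}n .\tag*{$\square$}
\]

\medskip\noindent
\textbf{Proof} of \textbf{Proposition A}\quad We treat intervals
$I=[s,t]$; those to the left of $s$ are handled in the same way.
Starting at $s$, cut from $[s,n]$ as many consecutive cells of
$\nu$-mass $n^{-3}$ as possible. There are at most $n^4$ of them.
Whenever the cells numbered $(m-1)2^j+1,\ldots,m2^j$ exist, call their
union the block $J_{jm}$. The index $j\ge0$ takes at most
$\ell:=1+4\log_2n$ values.

Write the number of cells contained in $I$ in binary notation. This
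splits $I$ into at most $\ell$ blocks and a rest $I'$ with
$\nu(I')\le n^{-3}$. Every block that occurs satisfies
$m\,\nu(J_{jm})=m2^jn^{-3}\le\nu(I)$. For the rest, the bounds
$|\xi+i\zeta|\le3$ and $q\ge1/n$ give
$|Z(I')|^2\le9n^2\nu(I')^2\le9\nu(I)/n$. By the Cauchy--Schwarz
inequality,
\[
\frac{|Z(I)|^2}{\nu(I)}\ \le\ (\ell+1)\Bigl(\frac9n
+\sum_{j,m}\frac{|Z(J_{jm})|^2}{m\,\nu(J_{jm})}\Bigr),
\]
where the sum runs over all blocks. The right-hand side does not depend
on $t$. By the Lemma, its expectation is at most
\[
\frac{\ell+1}n\Bigl(9+7M\ell\sum_{m\le n^4}\frac1m\Bigr)
\ \le\ \frac{CM\ln^3\!n}n .\tag*{$\square$}
\]

\section{Practical computation}

Level sets also give $K_0$ in closed form, in analogy with the isotonic
regression solution of Beran, D\"umbgen (1998). Let
$H(t):=\int_0^t|\varphi_n(\omega)|^2d\omega$. If $k\in\mathcal K_n$ and
$t(u)$ is the length of $\{k>u\}$, then \eqref{cvf} reads
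\[
\CV(k)=\frac2{\pi(n-1)}\int_0^1
\Bigl(t(u)-\bigl(n-(n-1)u\bigr)H(t(u))\Bigr)du .
\]
Let $\sigma$ be the slope of the least concave majorant of $H$ on
$[0,n]$. It is non-increasing and at most 1. For each $u$, the integrand
is minimal when $t(u)$ is the length of the interval on which
$\sigma>1/(n-(n-1)u)$. These intervals are the level sets of
\[
k_0(\omega)=\frac n{n-1}\Bigl(1-\frac1{n\sigma(\omega)}\Bigr)_+,
\qquad 0\le\omega<n,
\]
which therefore minimizes $\CV$ on $\mathcal K_n$. The minimizer is
unique, because $\varphi_n\ne0$ almost everywhere and so $\CV$ is
strictly convex. The formula also shows that it depends measurably on
the sample.

\appendix
\section{Appendix}

\textbf{A.1\ Truncation of the oracle}\quad We prove \eqref{gap}. The
lower bound is clear. If $R^*>1/8$, then
$R_n^*\le\MISE(0)\le M\le64M(R^*)^2$. So assume $R^*\le1/8$, and let $k$
be the transform of $K^*$.

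We claim that $k(n)\le4R^*$, and may suppose that $k(n)>0$. For
$0<s\le k(n)$ put $k_s:=(k-s(1-k))_+$. This function is non-increasing
and at most $k$, so it belongs to $\mathcal K$. It satisfies
$1-k_s\le(1+s)(1-k)$ everywhere, and it equals $k-s(1-k)$ on $[0,n]$.
By \eqref{mise}, as $s\to0$,
\[
0\le\MISE(k_s)-\MISE(k)
\le2s\int(1-k)^2p\,d\mu-2s\int_0^nk(1-k)v\,d\mu+O(s^2).
\]
Hence $\int_0^nk(1-k)v\,d\mu\le\int(1-k)^2p\,d\mu$. Adding
$\int_0^nk^2v\,d\mu$ to both sides, and recalling that $n\ge15M$, we get
\[
R^*\ \ge\ \int_0^nkv\,d\mu\ \ge\ k(n)\Bigl(\frac1\pi-\frac Mn\Bigr)
\ \ge\ \frac{k(n)}4,
\]
as claimed.

Now replace $k$ by 0 on $(n,\infty)$. The variance term in
\eqref{mise} does not increase, and the bias term grows at most by the
factor $(1-k(n))^{-2}$. Since $(1-x)^{-2}\le1+6x$ on $[0,1/2]$,
\[
R_n^*\ \le\ (1-4R^*)^{-2}R^*\ \le\ R^*+24(R^*)^2 .\tag*{$\square$}
\]

\medskip\noindent
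\textbf{A.2\ The counterexample}\quad Let
$\gamma(x):=(1-\cos x)/(\pi x^2)$ be the Fej\'er density, with
$\widehat\gamma(\omega)=(1-|\omega|)_+$. Put $N_j:=2^{2^j}$ and
\[
f(x):=\gamma(x)\Bigl(1+\sum_{j\ge1}2^{-j}\cos(N_jx)\Bigr).
\]
Then $f$ is continuous, $0\le f\le1/\pi$, and for $\omega\ge0$
\[
\widehat f(\omega)=\widehat\gamma(\omega)
+\sum_{j\ge1}2^{-j-1}\,\widehat\gamma(\omega-N_j).
\]
In particular $\widehat f(0)=1$, so $f$ is a density. The summands have
disjoint supports. The $j$-th one lives on $[N_j-1,N_j+1]$ and
contributes $4^{-j}/(6\pi)$ to $\int p\,d\mu$.

Take $n:=N_j-1$ with $j$ large, and let
\[
b:=\frac{4^{-j}}{6\pi}=\frac1{6\pi\log_2^2(n+1)} .
\]
A kernel in $\mathcal K_n$ misses the $j$-th summand and all later
ones. So for every sample
\[
\ISE(K_0)\ \ge\ \int_n^\infty p\,d\mu\ =\ \tfrac43\,b .
\]
The unrestricted oracle can do better. Let $k$ equal 1 on
$[0,N_{j-1}+1]$, equal $b$ on $(N_{j-1}+1,n+2]$, and vanish beyond.
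Then $\int k^2d\mu\le(n+2)/\pi\le n$, so $k\in\mathcal K$. Since
$N_{j-1}=\sqrt{n+1}$, formula \eqref{mise} gives
\begin{align*}
R^*\le\MISE(k)&\le(1-b)^2b+\frac b3
+\frac{N_{j-1}+1+(n+2)b^2}{\pi n}\\
&=\tfrac43\,b-\Bigl(2-\frac1\pi\Bigr)b^2+b^3+O(n^{-1/2})
\ \le\ \tfrac43\,b-b^2
\end{align*}
for all large $j$. Thus $E[\ISE(K_0)]-R^*\ge b^2$. Here
$b^2\ge\frac9{16}(R^*)^2$, and $b^2$ is of exact order $\ln^{-4}\!n$. For
$0<\delta<1$, on the other hand, the right-hand side of \eqref{D} is
bounded by a negative power of $n$.\hfill$\square$

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}
\setlength{\itemsep}{0pt}\setlength{\parsep}{0pt}}
\item Bellec, P.C. and Yang, D. (2019). The cost-free nature of
optimally tuning Tikhonov regularizers and other ordered smoothers.
arXiv:1905.12517.
\item Beran, R. and D\"umbgen, L. (1998). Modulation of estimators and
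confidence sets. {\sl Ann. Statist.} \textbf{26}, 1826--1856.
\item Cavalier, L. and Tsybakov, A. (2001). Penalized blockwise Stein's
method, monotone oracles and sharp adaptive estimation. {\sl Math.
Methods Statist.} \textbf{10}, 247--282.
\item Dalelane, C. (2005). Exact oracle inequality for a sharp adaptive
kernel density estimator. arXiv:math/0504382.
\item Efromovich, S. (2008). Adaptive estimation of and oracle
inequalities for probability densities and characteristic functions.
{\sl Ann. Statist.} \textbf{36}, 1127--1155.
\item Groeneboom, P. (1985). Estimating a monotone density. {\sl Proc.
Berkeley Conference in Honor of Jerzy Neyman and Jack Kiefer}, Vol. II,
539--555.
\item Hall, P. (1983). Large sample optimality of least squares
cross-validation in density estimation. {\sl Ann. Statist.}
\textbf{11}, 1156--1174.
\item Hoeffding, W. (1948). A class of statistics with asymptotically
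normal distribution. {\sl Ann. Math. Statist.} \textbf{19}, 293--325.
\item Kneip, A. (1994). Ordered linear smoothers. {\sl Ann. Statist.}
\textbf{22}, 835--866.
\item Lerasle, M., Magalh\~aes, N. and Reynaud-Bouret, P. (2016).
Optimal kernel selection for density estimation. {\sl Progr. Probab.}
\textbf{71}, 425--460.
\item Menchoff, D. (1923). Sur les s\'eries de fonctions orthogonales.
{\sl Fund. Math.} \textbf{4}, 82--105.
\item Rademacher, H. (1922). Einige S\"atze \"uber Reihen von
allgemeinen Orthogonalfunktionen. {\sl Math. Ann.} \textbf{87},
112--138.
\item Rigollet, P. (2006). Adaptive density estimation using the
blockwise Stein method. {\sl Bernoulli} \textbf{12}, 351--370.
\item Rigollet, P. and Tsybakov, A. (2007). Linear and convex
aggregation of density estimators. {\sl Math. Methods Statist.}
\textbf{16}, 260--280.
\item Stone, C.J. (1984). An asymptotically optimal window selection
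rule for kernel density estimates. {\sl Ann. Statist.} \textbf{12},
1285--1297.
\item Watson, G.S. and Leadbetter, M.R. (1963). On the estimation of
the probability density, I. {\sl Ann. Math. Statist.} \textbf{34},
480--491.
\end{list}

\end{document}
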